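\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rt}{\widetilde{\rho}}
\newcommand{\st}{\widetilde{\sigma}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Spreading, Clumping and Threshold Solutions of Aggregation Models with Subquadratic Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the long time behaviour of the one-dimensional aggregation equation with degenerate diffusion of exponent $1<m<2$ and a bounded, integrable attractive kernel, with no assumption of symmetry or smallness. Every solution either spreads like a Barenblatt profile, or collects all of its mass in one compactly supported clump, or approaches locally, along a sequence of times, a stationary state with full support. For a class of kernels that contains the Gaussian and Bessel potentials, solutions of the third kind split in $L^1$ into finitely many such states and a Barenblatt profile. For these kernels all three behaviours occur at every mass above that of a ground state, and below the ground state energy the $L^m$-norm of the initial density decides the outcome.
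\end{abstract}

\section{Introduction}

Continuum models of swarms and cell colonies commonly combine a long-range attraction between individuals with a local repulsion that prevents overcrowding. The basic question about such a model is whether a given population ends up in a group or disperses. We study this question for the equation
\begin{equation}\label{eq:agg}
\partial_t\rho+\partial_x\big(\rho\,\partial_x(G*\rho)\big)=\nu\,\partial_x\big(\rho\,\partial_x\rho^{m-1}\big),\qquad x\in\R,\quad 1<m<2,
\end{equation}
where $G$ is a bounded, integrable attractive kernel. It is the Wasserstein gradient flow of
\begin{equation}\label{eq:energy}
E[\rho]=\frac{\nu}{m}\int\rho^m\,dx-\frac12\int\rho\,(G*\rho)\,dx .
\end{equation}

Much is known about the stationary states. Compactly supported ones, called \emph{clumps}, were studied for $m=3$ in \cite{TBL} and for $m=2$ in \cite{BDF}, and energy minimizers in \cite{Bed1,Kaib}. Every stationary state is symmetric and decreasing about some point \cite{CHVY}. The mass determines it if $m\ge2$, but need not do so if $m<2$ \cite{DYY}.

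The dynamics is less understood, since for a decaying kernel the energy does not prevent mass from escaping to infinity. Convergence to equilibrium is known for radial solutions with Newtonian-type attraction \cite{KY}, and for some potentials that grow at infinity \cite{CHVY,Deng}. For decaying kernels on the line, Di Francesco and Jaafra \cite{DJ} proved local stability when $m=2$. Shu \cite{Shu} proved convergence for $m>2$, assuming symmetric data, an upper bound on the energy and a power-law lower bound on the force. Self-similar spreading of small solutions in related regimes is shown in \cite{Bed2}. We know of no earlier result for general data when $1<m<2$ and $G$ is integrable.

Our starting point is the work of Burger, Fetecau and Huang \cite{BFH}, who found that spreading and clumping coexist in this range. Their computations for the Gaussian and Bessel potentials indicate that clumps of unit mass exist only for $\nu<\nu_\infty$, where $\nu_\infty$ is determined by the nonlinear eigenvalue problem $\nu_\infty\rho^{m-1}=G*\rho$. For such $\nu$, narrow initial densities converge numerically to a clump, while wide ones approach a Barenblatt profile.

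We prove that a solution behaves in exactly one of three ways (Theorem~\ref{thm:tri}). It may converge in $L^1$ to the Barenblatt solution. It may gather its entire mass in a single clump, which comes to rest. Or it is a \emph{threshold solution}, which returns arbitrarily close, locally, to a stationary state with full support. In particular, a clump that persists can coexist neither with a second group nor with a spreading cloud, however fast the kernel decays.

For the Gaussian and Bessel potentials, and more generally under hypotheses (H1) and (H2) below, we identify the threshold solutions as well (Theorem~\ref{thm:res}). They satisfy
\[
\rho(t)=\sum_{j=1}^N Q_j\big(\cdot-x_j(t)\big)+B_b(t)+o(1)\qquad\text{in }L^1(\R),
\]
where the $Q_j$ are stationary states with full support and $B_b$ is the Barenblatt solution that carries the remaining mass $b$. Statements of this kind are known as soliton resolution; see \cite{BC} for the critical Keller--Segel equation. Threshold solutions with $N=1$ and $b>0$ exist for every $\nu<\nu_\infty$ (Theorem~\ref{thm:thr}), so the two outcomes observed in \cite{BFH} are not the only ones. We also give a criterion for spreading and clumping in terms of the initial density (Theorem~\ref{thm:crit}). For the Bessel potential we show that all solutions spread if and only if $\nu>\nu_\infty$ (Theorem~\ref{thm:ex}). We do not know whether $N\ge2$ can occur.

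The proofs rest on two estimates. The first bounds the mass next to a clump \emph{linearly} by the energy dissipation, so that it is integrable in time. The idea of deducing a moment bound from such integrability is due to Shu \cite{Shu}, who obtained it for symmetric solutions by symmetrization. The second shows that the pressure is nearly equal on the two sides of a group. The groups are therefore at rest on the scale of the Barenblatt solution, and a comparison argument for the second primitive of $\rho$ applies.

Section~\ref{sec:basic} collects basic properties of the model. Section~\ref{sec:clump} treats the groups and Section~\ref{sec:spread} the mass outside them. The main theorems follow in Section~\ref{sec:main}.

\section{The Model and Basic Properties}\label{sec:basic}

The scaling $\rho\mapsto M\rho(x,Mt)$ with $M=\nu^{-1/(2-m)}$ turns a solution of unit mass into a solution with $\nu=1$ and mass $M$. We take $\nu=1$ and arbitrary $M>0$ until Theorem~\ref{thm:ex}.

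\subsection{Gradient Flow Structure}

\textbf{Assumptions on the kernel $G$.} We always suppose that
\begin{enumerate}
\item $G$ is even and positive, and $G\in W^{1,1}(\R)\cap C^2(\R\setminus\{0\})$,
\item $G'<0$ on $(0,\infty)$,
\item $G''$ and $x^2G'$ are bounded on $(0,\infty)$.
\end{enumerate}
The first two are the assumptions of \cite{BFH}. We write $a=\int G=\int|xG'|$, $p=1/(m-1)>1$, and
\[
u=G*\rho,\qquad \mu=\rho^{m-1}-u,\qquad P(\rho)=\tfrac{m-1}{m}\rho^m,\qquad J=P(\rho)_x-\rho u_x,\qquad D=\int \frac{J^2}{\rho}\,dx .
\]
Thus $J=\rho\mu_x$ where $\rho>0$. Initial data are nonnegative and bounded, with finite second moment. Since $-G$ is semiconvex, $E$ has a unique gradient flow in the Wasserstein metric $d_2$, and this is what we mean by the solution. We use the following known facts.
\begin{itemize}
\item The solution satisfies $\rho_t=J_x$ weakly and depends continuously on $\rho_0$ in $d_2$. Moreover $E[\rho(s)]-E[\rho(t)]=\int_s^tD$ and $d_2(\rho(s),\rho(t))\le\int_s^t\sqrt D$ \cite[Ch.~11]{AGS}.
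\item Since the drift $u_x$ is bounded, $\rho$ is bounded, and it is uniformly continuous on $\R\times[1,\infty)$. The bound and the modulus depend only on $m$, $G$, $M$ and a bound for $\|\rho_0\|_\infty$ \cite{KZ,DiB,CKY}.
\end{itemize}
As $E\ge-G(0)M^2/2$, we have $\int_0^\infty D<\infty$. Mass and centre of mass are conserved, and we put the latter at the origin. Local integrals of $\rho^m$ and $\rho\log\rho$ may be differentiated in time. This follows from the usual chain rule after truncation near $\rho=0$, because $P(\rho)_x$ and $J$ are locally square integrable.

Our main tools are the \emph{stress} $\sigma$ and the second primitive $W$:
\[
\sigma=P(\rho)-A,\qquad A(x)=\iint_{y<x<z}|G'(z-y)|\rho(y)\rho(z)\,dy\,dz,\qquad W=\tfrac12|x|*\rho .
\]
The use of $W$ is classical for the porous medium equation \cite{Vaz}. Since $A_x=\rho u_x$, we have $\sigma_x=J$. For $t\ge1$ the stress is bounded, continuous and vanishes at infinity. Hence
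\begin{equation}\label{eq:W}
W_{xx}=\rho,\qquad W_t=\sigma,\qquad \|\sigma\|_\infty\le\int|J|\le\sqrt{MD},\qquad 0\le A\le\tfrac12\,G*\rho^2 ,
\end{equation}
where the last bound uses $2\rho(y)\rho(z)\le\rho(y)^2+\rho(z)^2$.

\subsection{Basic Properties of Stationary Solutions}

A stationary state is a nonzero function $0\le S\in L^1\cap L^\infty$ with $P(S)_x=S\,(G'*S)$. By \cite[Theorem 2.2]{CHVY}, a translate of $S$ is even and nonincreasing on $(0,\infty)$. For this translate,
\begin{equation}\label{eq:ss}
S^{m-1}=(G*S-\gamma)_+\quad\text{for some }\gamma\ge0,\qquad (G*S)'<0\ \text{ on }(0,\infty).
\end{equation}
The inequality follows from $(G*S)'(x)=\int_0^\infty|G'(r)|\,\big(S(x+r)-S(x-r)\big)dr$. If $\gamma>0$, then $S$ has compact support and we call it a clump. If $\gamma=0$, then $S$ is positive everywhere. Let $\cQ$ be the set of even states with $\gamma=0$, and $\Sigma_M$ the set of all even states of mass at most $M$.

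\begin{lemma}\label{lem:ss}
The infimum $M_0$ of the masses of stationary states is positive. The set $\Sigma_M$ is compact in $L^1\cap L^\infty$, and $\gamma$ is continuous on it. A compact set of clumps has uniformly bounded supports.
\end{lemma}
\begin{proof}
From $S(0)^{m-1}\le aS(0)$ and $S(0)^{m-1}\le G(0)\|S\|_1$ we obtain positive lower bounds for $S(0)$ and $\|S\|_1$. On $\Sigma_M$ the functions $S^{m-1}$ are uniformly bounded and Lipschitz, and $S\le M/(2|x|)$. Since $S\le S^{2-m}\,G*S$, we also have $\int_{|x|>R}S\le(M/2R)^{2-m}aM$. This gives compactness. Finally $\gamma=G*S(0)-S(0)^{m-1}$, and the support has length at most $aM/\gamma$.
\end{proof}

Let $\Lambda$ be the best constant in $\int\rho\,(G*\rho)\le\Lambda\|\rho\|_m^2$, finite by Young's inequality. Then
\begin{equation}\label{eq:g}
E[\rho]\ge g(\|\rho\|_m),\qquad g(r)=\frac{r^m}{m}-\frac{\Lambda r^2}{2}.
\end{equation}
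The function $g$ has its only maximum at $r_*=\Lambda^{-1/(2-m)}$, with value $E_*=(\frac1m-\frac12)r_*^m>0$.

\begin{lemma}\label{lem:gs}
Every stationary state has $\|S\|_m\ge r_*$, and $E\ge E_*$ on $\cQ$. There is $Q\in\cQ$, called a ground state, with $\|Q\|_m=r_*$ and $E[sQ]=g(sr_*)$ for all $s>0$.
\end{lemma}
\begin{proof}
By \eqref{eq:ss}, $\|S\|_m^m\le\int S\,(G*S)\le\Lambda\|S\|_m^2$, and the first inequality is an equality on $\cQ$. This proves the first sentence.

By the Riesz rearrangement inequality there is a symmetric decreasing maximizing sequence $\rho_n$ for $\Lambda$ with $\|\rho_n\|_m=1$. We may assume that it converges weakly. Then $G*\rho_n$ converges pointwise and is dominated by $C\min(1,|x|^{-1/m})$, which lies in $L^{m/(m-1)}$ because $m<2$. So the weak limit is a maximizer, and its multiple $Q$ of norm $r_*$ solves $Q^{m-1}=G*Q$. Thus $Q$ is bounded, and $Q\in L^q$ with $q\ge1$ implies $Q\in L^{(m-1)q}$. By iteration, $Q\in L^1$.
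\end{proof}

Some of the results use one or two of the following additional hypotheses.
\begin{itemize}
\item[(H1)] The set $\cQ$ is countable, and so is the set of even clumps of any given mass.
\item[(H2)] $x^nG'$ is bounded for every $n$.
\item[(H3)] $|G''|\le C|G'|$ on $[1,\infty)$.
\end{itemize}
We verify (H1) for the Gaussian and Bessel potentials in Section~\ref{sec:ex}. Hypothesis (H3) concerns only the tail of $G$, and holds for instance if the tail is a power or an exponential.

\section{Formation of Clumps}\label{sec:clump}

\subsection{Decomposition into Stationary States}

A \emph{$\delta$-decomposition} of a density $\rho$ is a possibly empty family $(S_j,x_j)_{j=1}^N$ in $\Sigma_M\times\R$ with
\[
\sum_j\|S_j\|_1\le M,\qquad x_{j+1}-x_j>1/\delta,\qquad \Big\|\rho-\sum_jS_j(\cdot-x_j)\Big\|_\infty<\delta .
\]
We call its terms \emph{groups}. They are extracted as in concentration-compactness \cite{Lions}.

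\begin{lemma}\label{lem:dec}
Fix $M$ and a bound for $\|\rho_0\|_\infty$.

(a) For each $\delta>0$ there is $\eps>0$ such that, if $n\ge1$ and $\int_n^{n+1}D<\eps$, then the densities $\rho(t)$, $n\le t\le n+1$, have a common $\delta$-decomposition.

(b) If $\delta$ is small, two $\delta$-decompositions of the same density have the same $N$. The differences of their centres, and of their profiles in $L^1\cap L^\infty$, tend to zero uniformly as $\delta\to0$.
\end{lemma}
\begin{proof}
(a) Take a sequence of counterexamples $\rho_k$, shifted to $0\le t\le1$, with $\int_0^1D_k\to0$. Then $J_k\to0$ in $L^1$. For any points $y_k$, a subsequence of $\rho_k(\cdot+y_k,\cdot)$ converges locally uniformly. The limit does not depend on $t$, and since $G'\in L^1$ it is zero or a stationary state.

Suppose that $N\ge0$ such limits $S_j\in\Sigma_M$ have been found, around mutually diverging centres $x_{j,k}$. If $\rho_k-\sum_jS_j(\cdot-x_{j,k})$ does not tend to zero uniformly, choose, along a subsequence, points at which it stays away from zero. They diverge from all $x_{j,k}$ and yield one more state. By Fatou's lemma the masses add up to at most $M$. So the process stops after at most $M/M_0$ steps, and we have a contradiction.

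(b) Take pairs of $\delta_k$-decompositions with $\delta_k\to0$. We may assume that their lengths are constant and their profiles converge. After translation by a centre of either decomposition, the two sums have the same nonzero local limit. Exactly one term of each sum contributes to it, and a nonzero integrable function has at most one centre of symmetry. This matches the centres and profiles up to errors that tend to zero.
\end{proof}

Apply (a) on each interval $[n,n+1]$ with a nearly optimal $\delta$, use (b) at the integers, and interpolate the centres linearly. We obtain an integer $N\ge0$, step functions $S_j(t)$, Lipschitz functions $x_j(t)$ and a function $\delta(t)\le1$ with the following properties for $t\ge t_1$:
\begin{equation}\label{eq:dec}
\begin{gathered}
(S_j(t),x_j(t))_{j=1}^N\text{ is a $\delta(t)$-decomposition of }\rho(t),\qquad \delta(t)\to0,\\
|\dot x_j|\text{ and the jumps of $S_j$ are at most }\delta(t).
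\end{gathered}
\end{equation}
If $\int_1^\infty D$ is small enough, we can take $t_1=1$ and $\sup\delta$ as small as we wish. The set $\Omega_j\subset\Sigma_M$ of limit points of $S_j(t)$ is compact. It is connected because the jumps tend to zero. The error in \eqref{eq:dec} is bounded in $L^1$, so it tends to zero in $L^m$, and
\begin{equation}\label{eq:Esum}
E[\rho(t)]=\sum_jE[S_j(t)]+o(1),\qquad \|\rho(t)\|_m^m=\sum_j\|S_j(t)\|_m^m+o(1).
\end{equation}

\subsection{Confinement by a Compactly Supported State}

Let $\cK\subset\Sigma_M$ be a compact set of clumps, all supported in $[-L,L]$. For fixed $j$ put
\[
\Gamma=\{x:\ L+1\le|x-x_j(t)|\le L+2\}.
\]
Let $\zeta$ be the continuous cut-off that equals $1$ between the two intervals of $\Gamma$, is linear on them, and vanishes outside.

\begin{lemma}\label{lem:gap}
There are $\delta_0,C>0$ such that, for almost every $t$ with $S_j(t)\in\cK$ and $\delta(t)\le\delta_0$,
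\begin{equation}\label{eq:gap}
\int_\Gamma(\rho+|J|)\,dx\le CD,\qquad \Big|\frac{d}{dt}\int\zeta\rho\,dx\Big|\le CD .
\end{equation}
Under {\rm(H3)} we also have $|\frac d{dt}E[\zeta\rho]|\le CD$.
\end{lemma}
\begin{proof}
Put the origin at $x_j(t)$. We treat the right half of $\Gamma$; the left half is symmetric. By \eqref{eq:ss} and compactness there is $c>0$ such that, if $\delta_0$ is small,
\[
u_x\le-c\quad\text{and}\quad\rho^{m-1}\le c/2\qquad\text{on }[L,L+2].
\]
Let $r=\rho(y)$ be the minimum of $\rho$ on $[L,L+1]$. If $r>0$, then $c/2\le\mu(L+1)-\mu(L)\le\sqrt{D/r}$. In any case $r\le4D/c^2$. Now integrate $J\ge P(\rho)_x+c\rho$ over $[y,L+2]$. With $q=\int_y^{L+2}\rho$ this gives
\[
cq\le P(r)+\int_y^{L+2}|J|\le CD+\sqrt{qD}.
\]
Hence $q\le CD$ and $\int_y^{L+2}|J|\le CD$. The second estimate follows from $\frac d{dt}\int\zeta\rho=-\int\zeta_x(J+\dot x_j\rho)$.

For the energy we have
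\[
\frac d{dt}E[\zeta\rho]=-\int J\,\big(\zeta^m\rho^{m-1}-\zeta\,G*(\zeta\rho)\big)_x+\int\zeta_t\rho\,\big((\zeta\rho)^{m-1}-G*(\zeta\rho)\big).
\]
The contribution of $\Gamma$ is $O(D)$, by \eqref{eq:gap} and $(\rho^{m-1})_x=\mu_x+u_x$. The rest equals $-\int_{|x|\le L+1}J(\mu_x+\phi)$, where $\phi=G'*((1-\zeta)\rho)$. It suffices to show that $|\phi(x)|\le C\sqrt D$ for $|x|\le L+1$. The mass in $\Gamma$ contributes at most $C\min(D,1)\le C\sqrt D$. For $z\ge L+2$ and $|y|\le L+1$, (H3) gives $|G'(z-x)|\le C|G'(z-y)|$. Since $\int_{|y|\le L+1}\rho\ge M_0/2$, it follows that
\[
\int_{L+2}^\infty|G'(z-x)|\rho(z)\,dz\le C\int_{L+1}^{L+2}A=C\int_{L+1}^{L+2}\big(P(\rho)-\sigma\big)\le C\sqrt D .
\]
The mass to the left of $\Gamma$ is treated in the same way.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $\Phi$ be the mass or, under {\rm(H3)}, the energy. Let $[\alpha,\alpha']$, $\alpha<\alpha'$, be disjoint from $\Phi(\cQ\cap\Sigma_M)$. There is $\eps>0$ such that $\Phi(S_j(t))$ cannot cross $[\alpha,\alpha']$ during a time interval on which $\delta(t)\le\eps$ and $\int D\le\eps$.
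\end{lemma}
\begin{proof}
Take $\cK=\{S\in\Sigma_M:\alpha\le\Phi(S)\le\alpha'\}$. As the jumps are small, a crossing contains a time interval on which $S_j\in\cK$ and $\Phi(S_j)$ changes by at least $(\alpha'-\alpha)/2$. On this interval $\Phi(\zeta\rho)-\Phi(S_j)$ tends to zero uniformly with $\eps$, and $\Phi(\zeta\rho)$ changes by at most $C\eps$. This is impossible for small $\eps$.
\end{proof}

We can now show that a persistent clump takes all the mass.

\begin{prop}\label{prop:conf}
Suppose that some $\Omega_j$ is disjoint from $\cQ$. Then $\int|x|\rho\,dx$ is bounded in time, $N=1$, $x_1(t)$ converges, and $\|\rho(t)-S_1(t)(\cdot-x_1(t))\|_1\to0$.
\end{prop}
\begin{proof}
Lemma~\ref{lem:gap} applies for all large $t$, with $\cK$ a compact neighbourhood of $\Omega_j$ in $\Sigma_M\setminus\cQ$. Write $\zeta=\chi_--\chi_+$, where $\chi_-$ and $\chi_+$ rise linearly from $0$ to $1$ across the left and right intervals of $\Gamma$ and are constant elsewhere. Define
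\[
V(y)=\int_y^\infty x\rho\,dx,\qquad Z_\pm=\int x\chi_\pm\rho\,dx=\int V\,\partial_x\chi_\pm\,dx .
\]
The centre of mass is zero, so $V\ge0$ and $Z_\pm\ge0$. Moreover $Z_--Z_+=x_j\int\zeta\rho+O(1)$, whence $|x_j|\le C(1+Z_++Z_-)$. Using $J=\sigma_x$, $\sigma\le P(\rho)\le C\rho$ and \eqref{eq:gap}, we find
\[
\dot Z_\pm=\int\partial_x\chi_\pm\,\big(\sigma-xJ-x\dot x_j\rho\big)\,dx\le C(1+|x_j|)D\le C(1+Z_++Z_-)D .
\]
Since $D$ is integrable, Gronwall's lemma bounds $Z_\pm$ and $x_j$. Then $\frac12\int|x|\rho=V(0)$ is bounded too, because $V(0)\le V(y)+M|y|$.

Consequently all centres are bounded and $N=1$. By tightness, the uniform convergence in \eqref{eq:dec} also holds in $L^1$. Finally $Z_\pm\ge0$ and $\dot Z_\pm\le CD$, so $Z_\pm$ converge. As $Z_--Z_+=Mx_1+o(1)$, so does $x_1$.
\end{proof}

\section{Spreading of the Remaining Mass}\label{sec:spread}

Let $\beta=1/(m+1)$. The Barenblatt solution of $B_t=P(B)_{xx}$ with mass $b\ge0$ is
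\[
B_b(x,t)=t^{-\beta}\big(c_b-\tfrac\beta2x^2t^{-2\beta}\big)_+^p .
\]
Its second primitive $W_b=\frac12|x|*B_b$ satisfies $\partial_tW_b=P(B_b)\le Ct^{\beta-1}$.

We use an elementary maximum principle. If $v$ and $v_t$ are continuous on $[-\infty,\infty]\times I$, then for almost every $t$ the derivative of $\max_xv$ is the value of $v_t$ at a maximum point. In our applications $v_t$ vanishes at $x=\pm\infty$, so only finite maximum points matter. At such a point of $W-W_M$ we have $\rho\le B_M$, hence $\sigma\le P(B_M)$. Therefore, for large $t$,
\begin{equation}\label{eq:apriori}
\tfrac M2|x|\le W\le\tfrac M2|x|+Ct^\beta,\qquad |x_j(t)|\le Ct^\beta .
\end{equation}
Here the lower bound is Jensen's inequality, and the bound on $x_j$ follows from that on $W(0,t)$.

In the rest of this section we assume that \emph{either $N=0$, or {\rm(H2)} holds and each $S_j(t)$ converges to a state $S_j$}. We put $M_j=\|S_j\|_1$ and $b=M-\sum_jM_j\geq0$.

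\subsection{The Stress away from the Groups}

Let $\theta=m/(2m-1)$. Then $1-\theta<\beta$, precisely because $m<2$. Fix $\kappa>0$ with $16\kappa<\beta-(1-\theta)$. We work on the time interval $[\sqrt T,T]$ and set
\[
\lambda=T^\beta,\qquad \ell=T^\kappa,\qquad H=\ell^2,\qquad \eta=\ell^{m-2}.
\]
Constants do not depend on $T$, and $o(\cdot)$ refers to $T\to\infty$. A point is \emph{far} at time $t$ if its distance from every $x_j(t)$ is at least $\ell$.

\begin{lemma}\label{lem:far}
There is $e(t)>0$ with $\int_{\sqrt T}^Te\,dt=o(\lambda)$ such that, at far points,
\begin{equation}\label{eq:V1}
0\le P(\rho)-\sigma\le C\big(\eta P(\rho)+e\big).
\end{equation}
If $N\ge1$, then in addition
\begin{equation}\label{eq:V2}
|\sigma(x)-\sigma(x')|\le C\big(\eta|\sigma(x)|+e\big)\qquad\text{for far }x,x'\text{ with }|x-x'|\le H,
\end{equation}
and, whenever $e(t)<1$ and $\psi$ is supported in an interval of length $2H$,
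\begin{equation}\label{eq:V3}
\Big|\int\psi\rho\,dx-\sum_jM_j\psi(x_j)\Big|\le o(1)\big(\|\psi\|_\infty+\ell\|\psi'\|_\infty\big).
\end{equation}
\end{lemma}
\begin{proof}
\emph{Case $N=0$.} Here $\|\rho\|_\infty\to0$ and $E$ decreases to $0$. By \eqref{eq:W}, estimate \eqref{eq:V1} holds with $e=\|\rho\|_\infty^2$. Evaluating $\sigma$ at a maximum of $\rho$ gives $\|\rho\|_\infty^m\le C\sqrt D$ for large $t$. Thus $E\le M\|\rho\|_\infty^{m-1}\le CD^{(m-1)/(2m)}$, and $\dot E=-D$ yields $E\le Ct^{-(m-1)\beta}$. It follows that
\[
\int_t^{2t}\|\rho\|_\infty^m\le C\big(tE[\rho(t)]\big)^{1/2}\le Ct^\beta .
\]
We sum over dyadic intervals and use $e=o(\|\rho\|_\infty^m)$.

\emph{Case $N\ge1$.} Take $e=\ell^{16}D^\theta+T^{-1}$. By H\"older's inequality, $\int e\le C\ell^{16}T^{1-\theta}+1=o(\lambda)$. If $e\ge1$, then \eqref{eq:V1} and \eqref{eq:V2} hold because $\rho$ and $\sigma$ are bounded. So let $e<1$, which implies $D<\ell^{-16}$.

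Consider $w=\mu_+^p$. It satisfies $P(w)_x=w\mu_x$ and
\begin{equation}\label{eq:w}
w\le\rho\le2^p(w+u^p).
\end{equation}
Hence the oscillation of $P(w)$ on any interval $I$ is at most $(D\int_Iw)^{1/2}$, even if $I$ contains a group. Taking $I=\R$ gives $\|w\|_\infty\le C\ell^{-4}$. Fix a far point $x$, and let $\omega$ be the maximum of $w$ on $[x-H,x+H]$. For $y$ in this interval, Young's inequality gives
\begin{equation}\label{eq:osc}
0\le P(\omega)-P(w(y))\le(2H\omega D)^{1/2}\le\eta\omega^m+C\eta^{-1}(HD)^\theta\le\eta\omega^m+Ce .
\end{equation}
In particular $\omega^m\le C(P(w(x))+e)$.

On $[x-\frac34\ell,x+\frac34\ell]$ we have $u=o(1)$, so \eqref{eq:w} gives $\rho\le2^p\omega+u/(2a)$ there. Let $\phi(r)$ be the maximum of $\rho$ on $[x-r,x+r]$. Splitting the convolution at distance $\sqrt\ell$, we obtain
\[
\phi(r)\le2^p\omega+\tfrac12\phi(r+\sqrt\ell)+CG(\sqrt\ell)\qquad\text{for }r\le\tfrac34\ell .
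\]
After $\lfloor\sqrt\ell/4\rfloor$ iterations, (H2) yields $\phi(\ell/2)\le C\omega+T^{-1}$. By convexity, $0\le P(\rho)-P(w)\le\rho(\rho^{m-1}-\mu_+)\le\rho u$. Together with $A\le\frac12G*\rho^2$ and (H2), this shows that at $x$
\[
A+P(\rho)-P(w)\le C(\omega^2+T^{-1})\le C(\eta\omega^m+e)\le C\big(\eta P(w)+e\big).
\]
This proves \eqref{eq:V1}. It also shows that $|\sigma-P(w)|\le C(\eta P(w)+e)$ at all far points, and then \eqref{eq:V2} follows from \eqref{eq:osc}.

For \eqref{eq:V3}, fix a large $R$. The mass within distance $R$ of $x_j$ is $\int_{-R}^RS_j+o(1)$. By \eqref{eq:w}, the remaining mass in the support of $\psi$ is at most $CH\ell^{-4}+2^paM\sup u^{p-1}$, where the supremum is over points at distance at least $R$ from all centres. This tends to zero if we let $T\to\infty$ and then $R\to\infty$.
\end{proof}

\subsection{Motion of the Groups}

The dissipation alone would allow displacements of order almost $\sqrt T$, far more than $\lambda$. Estimate \eqref{eq:V2} gives a better bound.

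\begin{lemma}\label{lem:move}
Let $N\ge1$. The interval $[\sqrt T,T]$ can be divided into $n=o(\lambda/\ell)$ intervals $I_i$ on each of which every $x_j$ varies by at most $K\ell$, with $K$ independent of $T$. In particular $x_j=o(\lambda)$ on $[\sqrt T,T]$.
\end{lemma}
\begin{proof}
Let $\Pi(t)$ be the maximum of $|\sigma|$ over the far points within distance $H/2$ of some centre. Choose consecutive intervals $I_1,\dots,I_n$ with $\int_{I_i}(\eta\Pi+e)=\ell$, except that the last integral may be smaller. A \emph{block} is a set of consecutive centres.

\emph{Step 1.} We claim that there is $R\ge2$ with the following property. Let $d\ge\ell$ be a fixed multiple of $\ell$ and let $T$ be large. Suppose that during an interval $I\subset I_i$ a block has diameter at most $d$ and distance at least $4Rd$ from the other centres. Then its members vary by at most $Rd$ on $I$.

Put the origin at the initial position of one member. Let $\psi(x)=Rd\,\psi_0(x/(Rd))$, where $\psi_0\in C_c^\infty(-2,2)$ equals $x$ on $[-1,1]$. As long as the block stays in $\{|x|\le(R-1)d\}$, the support of $\psi''$ consists of far points. Since $\int\psi''=0$, \eqref{eq:V2} gives
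\[
\Big|\frac d{dt}\int\psi\rho\Big|=\Big|\int\psi''\sigma\Big|\le C(\eta\Pi+e),
\]
with $C$ independent of $R$ and $d$. By \eqref{eq:V3}, the barycentre $\sum M_jx_j/\sum M_j$ of the block therefore changes by at most $C\ell$ between any two times with $e<1$. The other times have measure at most $\ell$, and $|\dot x_j|\le1$. So the members stay within $2d+C_1\ell$ of the origin, with $C_1$ independent of $R$ and $d$. For $R=2C_1+6$ the block never leaves $\{|x|\le Rd/2\}$, which proves the claim.

\emph{Step 2.} We show by induction that there are constants $K_1\le\dots\le K_N$ such that the following holds. If a block of $k$ centres stays at distance at least $K_k\ell$ from the others during $I\subset I_i$, then its members vary by at most $K_k\ell$ on $I$.

For $k=1$ this is Step 1, with $K_1=4R$. Let $k>1$, and suppose that at some time a gap inside the block exceeds $3K_{k-1}\ell$. Apply the induction hypothesis to the two sub-blocks, on the maximal interval around that time on which this gap is at least $K_{k-1}\ell$. The gap stays strictly larger than $K_{k-1}\ell$, so this interval is all of $I$, and we are done. If there is no such time, Step 1 applies with $d=3kK_{k-1}\ell$, and we take $K_k=12RkK_{k-1}$. For $k=N$ there are no other centres, so we obtain the bound in the lemma with $K=K_N$.

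\emph{Step 3.} It remains to bound $n$. On $I_i=[s,s']$, Step 2 lets us choose fixed points $z_j$ that remain far and within $C\ell$ of $x_j$. By \eqref{eq:V1}, $\sigma(z_j)\ge-Ce$. So \eqref{eq:V2} gives $\Pi\le C\sum_j\sigma(z_j)+Ce$. Since $W_t=\sigma$ and $|W_x|\le M/2$,
\[
\int_{I_i}\Pi\,dt\le C\sum_j\Big(W(x_j(s'),s')-W(x_j(s),s)\Big)+C\ell .
\]
Summing over $i$ and using \eqref{eq:apriori}, we get $\int\Pi\le C(\lambda+n\ell)$. Hence $(n-1)\ell\le C\eta(\lambda+n\ell)+o(\lambda)$, and $n\ell=o(\lambda)$. Finally $x_j(\sqrt T)=o(\lambda)$ by \eqref{eq:apriori}.
\end{proof}

\subsection{Convergence to the Barenblatt Profile}

\begin{lemma}\label{lem:weak}
If $b>0$, then $W=W_b+\frac{M-b}2|x|+o(\lambda)$ uniformly on $\R\times[\sqrt T,T]$.
\end{lemma}
\begin{proof}
On each $I_i$ let $y_j(t)$ be the value of $x_j$ at the left endpoint. For a small fixed $\eps>0$ define
\[
W^\pm=W_{b\pm N\eps}+\frac12\sum_j(M_j\mp\eps)\,|x-y_j(t)|,\qquad v^\pm=\pm(W-W^\pm).
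\]
The measures $W^\pm_{xx}$ have mass $M$, so $v^\pm$ has finite limits at $x=\pm\infty$. At $t=\sqrt T$ we have $v^\pm=o(\lambda)$ by \eqref{eq:apriori}. The jumps of $\max v^\pm$ in time add up to at most $Cn\ell=o(\lambda)$; if $N=0$ there are none.

Let $e(t)<1$, and let $x$ be a finite maximum point of $v^\pm$. Put $\psi=(H-|\cdot-x|)_+$. By \eqref{eq:V3} and $H\|B_{b\pm N\eps}\|_\infty\le CHT^{-\beta/2}=o(1)$, for $N\ge1$ we have
\[
0\ge v^\pm(x+H)-2v^\pm(x)+v^\pm(x-H)=\int\psi\,v^\pm_{xx}=\eps\sum_j\psi(y_j)+o(H).
\]
Hence $|x-y_j|>H/2$ for all $j$. So $x$ is far and $v^\pm$ is $C^2$ near $x$, which is also true if $N=0$. For $v^+$ we conclude that $\rho\le B_{b+N\eps}$ at $x$, and $v^+_t\le0$. For $v^-$ we conclude that $\rho\ge B_{b-N\eps}$, and \eqref{eq:V1} gives
\[
v^-_t\le P(B_{b-N\eps})-(1-C\eta)P(\rho)+Ce\le C(\eta t^{\beta-1}+e).
\]
If $e(t)\ge1$, we simply have $v_t^\pm\le C\le Ce$. Integration in time yields $v^\pm\le o(\lambda)$. Since $y_j=o(\lambda)$ and $\eps$ is arbitrary, the lemma follows.
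\end{proof}

\begin{prop}\label{prop:bar}
We have $x_j(t)=o(t^\beta)$ and $\big\|\rho(t)-\sum_jS_j(\cdot-x_j(t))-B_b(t)\big\|_1\to0$.
\end{prop}
\begin{proof}
The first statement is in Lemma~\ref{lem:move}. If $b=0$, the second follows from \eqref{eq:dec} and conservation of mass. Let $b>0$, and for $\frac12\le t\le1$ set
\[
(\rt,\st,\Wt)(x,t)=(\lambda\rho,\ \lambda^m\sigma,\ \lambda^{-1}W)(\lambda x,Tt).
\]
Then $\Wt_{xx}=\rt$ and $\Wt_t=\st$. By Lemma~\ref{lem:weak}, $\rt(t)\to B_b(t)$ in distributions on $\R\setminus\{0\}$, uniformly in $t$. By Lemmas~\ref{lem:far} and \ref{lem:move}, on compact subsets of $\R\setminus\{0\}$ we have $\rt=o(\lambda)$ and
\[
|\st-P(\rt)|\le C\eta P(\rt)+\tilde e(t),\qquad\text{where }\int_{1/2}^1\tilde e\,dt\to0 .
\]

Let $0\le\chi\in C_c^\infty(\R\setminus\{0\})$. Since $\st=\Wt_t$, Lemma~\ref{lem:weak} gives $\iint\chi\st\to\iint\chi P(B_b)$. Hence $\iint\chi\rt^m\to\iint\chi B_b^m$. By uniform convexity, $\rt\to B_b$ in $L^m$ on compact subsets of $(\R\setminus\{0\})\times[\frac12,1]$. Moreover, the identity
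\[
\frac d{dt}\,\frac12\int\chi\Wt_x^2=-\int\chi\rt\,\st-\int\chi'\Wt_x\st
\]
and the bound $|\Wt_x|\le M/2$ show that $\rt$ is bounded in $L^{m+1}$ on such sets.

To pass to the single time $t=1$ we use the entropy $\Theta(r)=r\log r-r$. The rescaled equation is $\rt_t=(P(\rt)_x-\rt U_x)_x$, with $U=\lambda^{m-2}G_\lambda*\rt$ and $G_\lambda=\lambda G(\lambda\,\cdot)$. Thus
\[
\frac d{dt}\int\chi^2\Theta(\rt)=-(m-1)\int\chi^2\rt^{m-2}\rt_x^2+\int\chi^2\rt_xU_x-2\int\chi\chi'\log\rt\,\big(P(\rt)_x-\rt U_x\big).
\]
Let $Y\subset\R\setminus\{0\}$ be a compact neighbourhood of the support of $\chi$. We write
\[
\chi\,(G_\lambda'*\rt)=G_\lambda*(\chi\rt)_x+\int G_\lambda'(x-y)\big(\chi(x)-\chi(y)\big)\rt(y)\,dy .
\]
Using $\int|xG_\lambda'|=a$ for $y\in Y$, and $|G_\lambda'(x)|\le C/x^2$ for $y\notin Y$, we obtain
\[
\|\chi U_x\|_2\le C\lambda^{m-2}\big(\|\chi\rt_x\|_2+\|\rt\|_{L^2(Y)}+1\big).
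\]
On $Y$ we have $\lambda^{m-2}=o(\rt^{m-2})$. So by Young's inequality the first term of the entropy identity absorbs all occurrences of $\rt_x$. For fixed $q\in(2,m+1)$ this gives
\[
\frac d{dt}\int\chi^2\Theta(\rt)\le C+C\int_Y\rt^q .
\]
With the $L^{m+1}$ bound we deduce, for small $\tau>0$,
\[
\int\chi^2\Theta(\rt(1))\le\frac1\tau\int_{1-\tau}^1\!\int\chi^2\Theta(\rt)+C\tau^{1-q/(m+1)} .
\]
Letting $T\to\infty$ and then $\tau\to0$ yields $\limsup\int\chi^2\Theta(\rt(1))\le\int\chi^2\Theta(B_b(1))$. Now take $\chi$ supported in $\{B_b(1)>0\}$, and use the weak convergence of $\rt(1)$ together with
\[
\Theta(r)-\Theta(B)-(r-B)\log B\ge(\sqrt r-\sqrt B)^2 .
\]
It follows that $\rt(1)\to B_b(1)$ in $L^1(Y')$ for every compact $Y'\subset\{B_b(1)>0\}\setminus\{0\}$.

For fixed $R$ and large $T$, the sets $\lambda Y'$ and $[x_j-R,x_j+R]$ are disjoint. On each of them $\rho(T)$ differs from the corresponding profile by $o(1)$ in $L^1$. By the choice of $Y'$ and $R$, the mass of the profiles on these sets can be made arbitrarily close to $M$. Since $\rho(T)$ has mass $M$, the proof is complete.
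\end{proof}

\section{Asymptotic Behaviour}\label{sec:main}

\subsection{Classification of Solutions}

The previous two sections combine to give our main results.

\begin{thm}[Trichotomy]\label{thm:tri}
Let $1<m<2$ and let $G$ satisfy Assumptions 1--3. Every solution of mass $M$, with bounded initial density of finite second moment, is of exactly one of the following types.
\begin{itemize}
\item[\rm(S)] \emph{Spreading:} $\|\rho(t)\|_\infty\to0$ and $\|\rho(t)-B_M(t)\|_1\to0$.
\item[\rm(C)] \emph{Clumping:} the first moment is bounded, and there are $x_\infty\in\R$ and a compact connected set $\Omega$ of even clumps of mass $M$ such that the distance from $\rho(\cdot+x_\infty,t)$ to $\Omega$ in $L^1\cap L^\infty$ tends to zero.
\item[\rm(T)] \emph{Threshold:} there are $t_n\to\infty$, $y_n\in\R$ and $Q\in\cQ$ such that $\rho(\cdot+y_n,t_n)\to Q$ locally uniformly.
\end{itemize}
In particular, every solution spreads if $M$ is below the least mass $M_0$ of a stationary state.
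\end{thm}
\begin{proof}
If $N=0$, Proposition~\ref{prop:bar} gives (S). If some $\Omega_j$ is disjoint from $\cQ$, Proposition~\ref{prop:conf} gives (C). Otherwise $N\ge1$ and every $\Omega_j$ meets $\cQ$, which gives (T). The three types have different local limits, so they exclude each other.
\end{proof}

\begin{thm}[Resolution into stationary states and a Barenblatt profile]\label{thm:res}
Assume in addition {\rm(H1)}. Then each $\Omega_j$ is a single point, so a solution of type {\rm(C)} converges in $L^1\cap L^\infty$ to one clump. If also {\rm(H2)} holds, a solution of type {\rm(T)} satisfies
\begin{equation}\label{eq:res}
\Big\|\rho(t)-\sum_{j=1}^NQ_j(\cdot-x_j(t))-B_b(t)\Big\|_1\to0,\qquad b=M-\sum_{j=1}^N\|Q_j\|_1\ge0,
\end{equation}
where $Q_j\in\cQ$, $1\le N\le E[\rho_0]/E_*$, $x_{j+1}-x_j\to\infty$ and $x_j=o(t^{1/(m+1)})$.
\end{thm}
\begin{proof}
The masses of the elements of $\cQ\cap\Sigma_M$ form a countable compact set. If $\|S_j(t)\|_1$ did not converge, it would cross some closed interval disjoint from this set infinitely often, contrary to Lemma~\ref{lem:cross}. So all elements of $\Omega_j$ have the same mass. Then $\Omega_j$ is countable and connected, hence a point. In case (T) this point lies in $\cQ$, and Proposition~\ref{prop:bar} applies. The bound on $N$ follows from \eqref{eq:Esum} and Lemma~\ref{lem:gs}.
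\end{proof}

\subsection{Basins of Attraction and Threshold Solutions}

Below the energy $E_*$ the outcome can be read from the data. The invariant sets used here are potential wells in the sense of Payne and Sattinger \cite{PS}.

\begin{thm}[Dichotomy below the ground state energy]\label{thm:crit}
Let $E[\rho_0]<E_*$. If $\|\rho_0\|_m<r_*$, the solution is of type {\rm(S)}. If $\|\rho_0\|_m>r_*$ and either {\rm(H1)} or {\rm(H3)} holds, it is of type {\rm(C)}. The latter case includes all data with $E[\rho_0]\le0$.
\end{thm}
\begin{proof}
The energy and its interaction part are continuous in time, hence so is $\|\rho(t)\|_m$. By \eqref{eq:g} this norm stays on one side of $r_*$, at a positive distance. If it stays below, then $N=0$ by \eqref{eq:Esum} and Lemma~\ref{lem:gs}.

If it stays above, then $N\ge1$, and by \eqref{eq:Esum} some $\Omega_j$ contains a state $S$ with $E[S]<E_*$. We claim that $\Omega_j$ is disjoint from $\cQ$. Under (H1) this holds because $\Omega_j=\{S\}$. Under (H3), if the claim failed, $E[S_j(t)]$ would cross a closed subinterval of $(E[S],E_*)$ infinitely often, contrary to Lemma~\ref{lem:cross}. So the solution is of type (C). The last statement follows from $g>0$ on $(0,r_*]$.
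\end{proof}

\begin{thm}[Existence of threshold solutions]\label{thm:thr}
Assume {\rm(H1)} and {\rm(H2)}, and let $M_*$ be the mass of a ground state $Q$. For every $M>M_*$, each of the three types occurs for compactly supported data of mass $M$. The solution of type {\rm(T)} can be chosen so that \eqref{eq:res} holds with $N=1$ and $b>0$.
\end{thm}
\begin{proof}
Fix $s_0\in(0,1)$ with $(1+s_0)M_*<M$. For $|s-1|\le s_0$ consider the data
\[
\rho_0^{s,n}=sQ\,\mathbf 1_{[-n,n]}+\frac{c_{s,n}}n\,\mathbf 1_{[n,2n]},
\]
where $c_{s,n}\in(0,M)$ makes the mass equal to $M$. They are uniformly bounded. As $n\to\infty$ they converge to $sQ$ in $L^m\cap L^\infty$, and their energies converge to $g(sr_*)$, uniformly in $s$.

Fix a large $n$. Let $O_\pm$ be the set of $s$ for which, at some time $t\ge1$, the solution has $E<E_*$ and $\pm(\|\rho\|_m-r_*)>0$. These sets are disjoint by Theorem~\ref{thm:crit}, and $1\pm s_0\in O_\pm$. So types (S) and (C) occur. The sets are also open, since convergence in $d_2$ and equicontinuity imply convergence in $L^\infty$, and hence in $L^m$. Thus some $s_n$ belongs to neither. By \eqref{eq:g}, the corresponding solution $\rho^n$ has $E\ge E_*$ at all times.

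It follows that $s_n\to1$ and that the total dissipation of $\rho^n$ tends to zero. Then $d_2(\rho^n(0),\rho^n(1))\to0$, and by equicontinuity $\rho^n(1)\to Q$ uniformly. For large $n$ we can take $t_1=1$ in \eqref{eq:dec}, with $\sup\delta\to0$ as $n\to\infty$. Lemma~\ref{lem:dec}(b) gives $N=1$ and $S_1(1)\to Q$.

Choose $[\alpha,\alpha']\subset(M_*,M)$ containing no mass of an element of $\cQ$. By Lemma~\ref{lem:cross}, for large $n$ the mass of $S_1(t)$ never exceeds $\alpha'$. So $\rho^n$ is of neither type (S) nor type (C). Hence \eqref{eq:res} holds, with $b\ge M-\alpha'>0$.
\end{proof}

\subsection{The Bessel and Gaussian Potentials}\label{sec:ex}

Both kernels satisfy Assumptions 1--3 and (H2). For the Bessel potential we use the reduction to an ordinary differential equation from \cite{TBL,BFH}.

\begin{lemma}\label{lem:bessel}
Let $G=\frac12\exp(-|x|)$. For each $\gamma\ge0$ there is exactly one even stationary state. Its mass is continuous and strictly increasing in $\gamma$, and tends to infinity.
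\end{lemma}
\begin{proof}
The states correspond to the even, positive, decaying solutions $u=G*S$ of $u''=u-(u-\gamma)_+^p$. These satisfy $u'^2=u^2-c^2(u-\gamma)_+^{p+1}$ with $c^2=2/(p+1)$. Where $h=u-\gamma>0$, this reads
\[
u'^2=u^2(1-\Psi^2),\qquad \Psi=\frac{c\,h^{(p+1)/2}}{h+\gamma}.
\]
As a function of $h$, $\Psi$ increases from $0$ to $\infty$ with positive derivative. So there is exactly one such solution, and its maximum is at $\Psi=1$. The mass is $2\int h^p\,|u'|^{-1}dh$. We substitute $\Psi=\sin\vartheta$ and put $y=h/(h+\gamma)$ and $q=(p+1)/(p-1)$. Then $\sin\vartheta=c\,h^{(p-1)/2}y$ and $\cot\vartheta\,d\vartheta=(\frac{p+1}2-y)\,dh/h$, so that
\[
\|S\|_1=2c^{-q-1}\int_0^{\pi/2}\frac{\sin^q\vartheta}{y^q\big(\frac{p+1}2-y\big)}\,d\vartheta .
\]
For fixed $\vartheta$, $h$ increases to infinity with $\gamma$, so $y$ decreases from $1$ to $0$. The denominator increases with $y\in(0,1]$, since its logarithmic derivative is at least $q-\frac2{p-1}=1$.
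\end{proof}

The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:gauss}
Let $G=\exp(-x^2/2)/\sqrt{2\pi}$. Then $\cQ$ has one element, and there are at most countably many even clumps of any given mass.
\end{lemma}

For both kernels, therefore, (H1) holds and $\cQ=\{Q\}$. Up to normalization $Q$ is the explicit profile computed in \cite{BFH}, and the constant found there is $\nu_\infty=\|Q\|_1^{m-2}$. We now return to unit mass.

\begin{thm}[The Gaussian and Bessel potentials]\label{thm:ex}
Consider \eqref{eq:agg} with unit mass and either of the two kernels. Every solution converges in $L^1$ to the Barenblatt solution, to a single clump, or to a sum of $N\ge1$ translates of the stationary state with full support and a Barenblatt solution of mass
\[
1-N(\nu/\nu_\infty)^{1/(2-m)}\ge0 .
\]
For each $\nu<\nu_\infty$ all three cases occur, the last with $N=1$.

For the Bessel potential, every solution spreads if and only if $\nu>\nu_\infty$. If $\nu<\nu_\infty$, the clump is unique up to translation, and all data sufficiently close to it in $L^m$ converge to one of its translates. Every uniformly bounded, $d_2$-continuous path of data from type {\rm(S)} to type {\rm(C)} contains a datum of type {\rm(T)}.
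\end{thm}
\begin{proof}
The first paragraph restates Theorems~\ref{thm:tri}, \ref{thm:res} and \ref{thm:thr} with $M=\nu^{-1/(2-m)}$. For the Bessel potential, Lemma~\ref{lem:bessel} shows that $M_0=M_*$ and that there is one even clump of each mass $M>M_*$. This clump is the limit of the solutions with $s\in O_+$ in the proof of Theorem~\ref{thm:thr}. So its energy is below $E_*$ and its norm is above $r_*$, and Theorem~\ref{thm:crit} applies near it. Moreover, every solution of type (S) or (C) eventually has $E<E_*$. Along a path, these two types thus occupy disjoint open sets, as in that proof, and the last statement follows by connectedness.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:gauss}}

\paragraph{States with full support.} That maximizers for $\Lambda$ are Gaussian is a theorem of Lieb \cite{Lieb}, but we need all solutions. Let $Q\in\cQ$ and write $G*Q=\exp(-\psi)$, so that $Q=\exp(-p\psi)$. For fixed $x$ consider the probability density in $y$ proportional to $G(x-y)Q(y)$. Differentiation of $G*Q$ shows that $x-y$ has mean $\psi'(x)$ and variance $1-\psi''(x)$. Hence $s=\sup\psi''\le1$ and $|\psi'|\le|x|$. Also $s>0$, since $\psi\to\infty$ at both ends.

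The Fisher information of this density is the mean of $1+p\psi''$, which is at most $1+ps$. The Cram\'er--Rao inequality gives $1-s\ge1/(1+ps)$, that is, $s\le1-1/p$. On the other hand, the stress of $Q$ vanishes. Thus $\int P(Q)=\int A$, which reads
\[
\frac2{p+1}\int Q^m=\iint(x-y)^2G(x-y)Q(x)Q(y)\,dx\,dy=\int Q^m\big(\psi'^2+1-\psi''\big).
\]
Integration by parts gives $\int Q^m\psi''=(p+1)\int Q^m\psi'^2$. Therefore the average of $\psi''$ with weight $Q^m$ equals $1-1/p$, and $\psi''\equiv1-1/p$. So $Q$ is a Gaussian of known variance, and the equation fixes its amplitude.

\paragraph{Clumps.} For a clump with support $[-L,L]$ let $h=S^{m-1}$. By \eqref{eq:ss} we can write $h(Lx)=(1-x^2)f(x)$, with $f$ a positive element of the space $X$ of even continuous functions on $[-1,1]$. The pair $(L,f)$ depends continuously on $S$. For arbitrary $L>0$ and positive $f\in X$ put
\[
U(x)=L\int_{-1}^1G(L(x-y))\,(1-y^2)^pf(y)^p\,dy,\qquad \mathcal F(f,L)=\Big(f-\frac{U-U(1)}{1-x^2},\ U(1)\Big).
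\]
The clumps are exactly the solutions of $\mathcal F=(0,\gamma)$. The map $\mathcal F$ is real analytic with values in $X\times\R$, and its derivative is a compact perturbation of the identity.

Let $(\dot f,\dot L)$ lie in the kernel of the derivative at a clump. The variation of $h$ at a fixed point $z=Lx$ is the even function $\dot h=(1-x^2)\dot f(x)-\dot L\,x\,h'(z)$. It satisfies
\[
\dot h(z)=\int_{-L}^LG(z-y)\,p\,h(y)^{p-1}\dot h(y)\,dy .
\]
The odd function $h'$ solves the same equation. The Gaussian kernel is strictly totally positive. By Kellogg's theorem \cite{GK}, a continuous symmetric kernel with this property has only simple eigenvalues, for any continuous weight that is positive inside the interval. So $\dot h=0$. Evaluation at $z=L$ gives $\dot L=0$, and then $\dot f=0$.

By the inverse function theorem, the clumps near a given one form an analytic curve parametrized by $\gamma$. Suppose that there are uncountably many even clumps of mass $M$. Then the set $\mathcal A$ of those that are accumulation points of the others is not empty. By Lemma~\ref{lem:ss}, $\gamma$ attains its maximum on $\mathcal A$. By analyticity the mass is constant on the curve through a maximum point. This curve therefore lies in $\mathcal A$ and contains larger values of $\gamma$, a contradiction. \qed

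\begin{thebibliography}{99}\small

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{Bed1} J. Bedrossian, Global minimizers for free energies of subcritical aggregation equations with degenerate diffusion, \emph{Appl. Math. Lett.} 24 (2011).

\bibitem{Bed2} J. Bedrossian, Intermediate asymptotics for critical and supercritical aggregation equations and Patlak--Keller--Segel models, \emph{Commun. Math. Sci.} 9 (2011).

\bibitem{BDF} M. Burger, M. Di Francesco and M. Franek, Stationary states of quadratic diffusion equations with long-range attraction, \emph{Commun. Math. Sci.} 11 (2013).

\bibitem{BFH} M. Burger, R. Fetecau and Y. Huang, Stationary states and asymptotic behaviour of aggregation models with nonlinear local repulsion, \emph{SIAM J. Appl. Dyn. Syst.} 13 (2014); arXiv:1306.0930.

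\bibitem{BC} F. Buseghin and C. Collot, Determination of the long-time dynamics for the 2D Keller--Segel equation at critical mass, arXiv:2606.20866.

\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao, Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics, \emph{Invent. Math.} 218 (2019).

\bibitem{CKY} L. Chayes, I. Kim and Y. Yao, An aggregation equation with degenerate diffusion: qualitative property of solutions, \emph{SIAM J. Math. Anal.} 45 (2013).

\bibitem{DYY} M. G. Delgadino, X. Yan and Y. Yao, Uniqueness and nonuniqueness of steady states of aggregation-diffusion equations, \emph{Comm. Pure Appl. Math.} 75 (2022).

\bibitem{Deng} Y. Deng, Sharp quantitative convergence of compactly supported aggregation-diffusion, arXiv:2610.29000.

\bibitem{DiB} E. DiBenedetto, Continuity of weak solutions to a general porous medium equation, \emph{Indiana Univ. Math. J.} 32 (1983).

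\bibitem{DJ} M. Di Francesco and Y. Jaafra, Multiple large-time behavior of nonlocal interaction equations with quadratic diffusion, \emph{Kinet. Relat. Models} 12 (2019).

\bibitem{GK} F. R. Gantmacher and M. G. Krein, \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}, AMS Chelsea, 2002.

\bibitem{Kaib} G. Kaib, Stationary states of an aggregation equation with degenerate diffusion and bounded attractive potential, \emph{SIAM J. Math. Anal.} 49 (2017).

\bibitem{KY} I. Kim and Y. Yao, The Patlak--Keller--Segel model and its variations: properties of solutions via maximum principle, \emph{SIAM J. Math. Anal.} 44 (2012).

\bibitem{KZ} I. Kim and Y. P. Zhang, Regularity properties of degenerate diffusion equations with drifts, \emph{SIAM J. Math. Anal.} 50 (2018).

\bibitem{Lieb} E. H. Lieb, Gaussian kernels have only Gaussian maximizers, \emph{Invent. Math.} 102 (1990).

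\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984).

\bibitem{PS} L. E. Payne and D. H. Sattinger, Saddle points and instability of nonlinear hyperbolic equations, \emph{Israel J. Math.} 22 (1975).

\bibitem{Shu} R. Shu, Equilibration of aggregation-diffusion equations with weak interaction forces, arXiv:2003.04230.

\bibitem{TBL} C. M. Topaz, A. L. Bertozzi and M. A. Lewis, A nonlocal continuum model for biological aggregation, \emph{Bull. Math. Biol.} 68 (2006).

\bibitem{Vaz} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
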